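\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\red}{{\rm red}}
\newcommand{\dlog}{{\rm dlog}\,}
\begin{document}
\title[Arakelov inequalities and minimal exponents]{Arakelov inequalities and the minimal exponents of the singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
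\maketitle

Let $g:Y\to B$ be a morphism with connected fibres from a complex projective manifold of dimension $n+1\geq 2$ onto a curve of genus $q$. Let $S$ be its set of critical values and $s=\#S$. For non-isotrivial families of canonically polarized manifolds or of minimal surfaces of general type, Bedulev and Viehweg (\cite{BV}, 1.4) proved:
\begin{quote}
(I) $2q-2+s>0$.
\end{quote}
\begin{quote}
(II) For $\nu\gg0$ the slope of $g_*\omega^\nu_{Y/B}$ is at most $\nu\cdot e(\nu)\cdot(n(2q-2+s)+s)$, where $e(\nu)$ depends on the general fibre. The last summand $s$ can be omitted if $g$ is semi-stable.
\end{quote}
Statement (I) goes back to Migliorini, Kov\'acs and Zhang, and Viehweg and Zuo extended it to more general fibres in \cite{VZ1}. For semi-stable families with $2q-2+s\geq0$, M\"oller, Viehweg and Zuo (\cite{VZ2}, \cite{MVZ}) replaced (II) by the bound
\begin{equation}\tag{$*$}
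\mu(\sG)\leq \nu\cdot\frac n2\cdot(2q-2+s)
\end{equation}
for the slope of any subsheaf $\sG\neq0$ of $g_*\omega^\nu_{Y/B}$. If the right hand side is positive and $\sG$ has rank at least two, then $(*)$ is strict by Hu, L\"u and Zuo \cite{HLZ}, following \cite{LYZ}. Versions for pairs and for higher dimensional bases are in \cite{KT}, \cite{Sh} and \cite{Pf}, and \cite{Pf}, 1.5, asks for correction terms in the absence of semi-stability.

In these bounds a singular fibre costs at least $\frac n2$, however mild its singularities are. We show that the cost is governed by Saito's minimal exponent $\alpha_b$ of the fibre. For every non-isotrivial family whose general fibre has a good minimal model, and with no condition on the singular fibres,
$$
\mu(\sG)\leq\nu\cdot\Bigl(\frac n2\cdot(2q-2+s)+\sum_{b\in S}(1-\alpha_b)\Bigr).
$$
For $\alpha_b\leq1$ the correction term is one minus the log canonical threshold, and the method of Viehweg and Zuo gives it with little change. The main point is that the term persists when it is negative, i.e.\ for fibres with rational singularities, isolated or not. At the extreme, a fibre with ordinary double points costs $\frac12$ in every dimension. Statement (I) improves accordingly.

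This follows from a finer inequality, theorem \ref{fine}, which needs no assumption on the general fibre. There the cost $w(\alpha)$ of a fibre is affine on each interval $(\frac i2,\frac{i+1}2]$. For all $n$ we construct families showing that $w(\alpha)$ cannot be lowered at any of the points $\alpha=\frac i2+\frac1h$, $h\geq2$, of any of these intervals. We do not know whether it is attained for other values of $\alpha$.

The global part of the proof is the cyclic covering argument of Viehweg and Zuo. The new ingredient is the local estimate \ref{poles} for the poles of the iterated Kodaira-Spencer classes, which rests on a vanishing theorem of Chen and Musta\c{t}\u{a} \cite{CM}. The integer $k_b$ occurring there is the bound for the Brian\c{c}on-Skoda exponent found by Jung, Kim, Saito and Yoon \cite{JKSY}. For Hodge bundles of small weight, relations between degrees and local monodromy were studied by Green, Griffiths and Kerr \cite{GGK}.

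\section{Families of manifolds and their singular fibres}

We work over $\C$, write $x_+=\max\{x,0\}$, and abbreviate ``simple normal crossing'' by snc.

\begin{assumption}\label{ass}
$Y$ and $B$ are non-singular and projective, of dimension $n+1\geq2$ and $1$, and $g:Y\to B$ is surjective with connected fibres. $S$ is the set of points $b$ for which the scheme $Y_b=g^*(b)$ is singular. We fix a subset $T\subset S$, possibly empty, such that $Y_b$ has snc support for $b\in T$, and we put
$$
\omega=\omega_{Y/B}\bigl((g^*T)_\red-g^*T\bigr),\qquad \chi=2q-2+\#T.
$$
\end{assumption}

So $\omega=\omega_{Y/B}$ if $T$ is empty or if the fibres over $T$ are semi-stable.

Let $b_f(z)$ be the Bernstein-Sato polynomial of a germ $f$ of a singular hypersurface. The minimal exponent of $f$ is the negative of the largest root of $b_f(z)/(z+1)$. For $b\in S$ let $\alpha_b$ be the smallest minimal exponent of $Y_b\subset Y$ at its singular points. We need the following known facts.

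\begin{lemma}\label{exponent}\
\begin{enumerate}
\item[a)] $\alpha_b$ is rational, $0<\alpha_b\leq\frac{n+1}2$, and $\min\{1,\alpha_b\}$ is the log canonical threshold of $(Y,Y_b)$. One has $\alpha_b>1$ if and only if $Y_b$ has rational singularities.
\item[b)] Let $M_1,\ldots,M_r$ be monomials of degree at least two in disjoint sets of variables, and let $e_l$ be the largest exponent in $M_l$. The minimal exponent of $\sum M_l$ at the origin is $\sum 1/e_l$.
\item[c)] Let $\pi:Y'\to Y$ be a log resolution of $Y_b$ which is an isomorphism outside of $Y_b$, let $P=\pi^*Y_b$ and $E=P_\red$. Let $p\geq0$ be an integer and $0\leq a<1$ a rational number with $p+a<\alpha_b$. Then
$$
R^j\pi_*\bigl(\Omega^p_{Y'}(\log E)\otimes\sO_{Y'}(\lfloor aP\rfloor)\bigr)=0\quad\mbox{for } j>0.
$$
If $p\geq1$, the singular locus of $Y_b$ has codimension at least $2p+1$ in $Y$.
\end{enumerate}
\end{lemma}

For a) see \cite{Sa1}, \cite{Sa2} and \cite{Ko}, \S\,10. Part b) is a case of the Thom-Sebastiani theorem in \cite{Sa2}. For reduced $Y_b$, part c) is \cite{CM}, 1.1 and 1.3. If $Y_b$ is not reduced, then $p=0$. For $p=0$ the local vanishing theorem for multiplier ideals gives $R\pi_*\omega_{Y'}(-\lfloor aP\rfloor)=\omega_Y$, hence by duality
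\begin{equation}\label{pzero}
R\pi_*\sO_{Y'}(\lfloor aP\rfloor)=\sO_Y .
\end{equation}

As in \cite{BV}, a family is isotrivial if it becomes birational to a product after a finite base change. A minimal model is good if its canonical divisor is semi-ample. Manifolds of general type have such models \cite{BCHM}. We also use:

\begin{proposition}\label{pos}
Let $f:X\to C$ be a semi-stable family of projective $n$-folds over a projective curve, smooth outside of a finite set $\Sigma\subset C$.
\begin{enumerate}
\item[a)] The sheaves $\sE_i=R^if_*\Omega^{n-i}_{X/C}(\log f^*\Sigma)$ are locally free. A subsheaf of $\bigoplus\sE_i$ which is stable under the Kodaira-Spencer maps $\sE_i\to\sE_{i+1}\otimes\omega_C(\Sigma)$ has degree at most zero.
\item[b)] If $f$ is not isotrivial and its general fibre has a good minimal model, then $\deg f_*\omega^\nu_{X/C}>0$ for some $\nu$.
\end{enumerate}
\end{proposition}

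Part a) is due to Steenbrink \cite{St} and Simpson \cite{Si}; see \cite{V}, 3.2. Part b) is \cite{Ka}, 1.1.

\begin{thm}\label{bounds}
In \ref{ass} assume that $g$ is not isotrivial and that its general fibre has a good minimal model. Then:
\begin{enumerate}
\item[a)] $\displaystyle \frac n2\cdot(2q-2+s)>\sum_{b\in S}(\alpha_b-1)_+$.
\item[b)] For all $\nu\geq1$ and all subsheaves $\sG\neq0$ of $g_*\omega^\nu_{Y/B}$,
$$
\deg\sG\leq\nu\cdot{\rm rank}(\sG)\cdot\Bigl(\frac n2\cdot(2q-2+s)+\sum_{b\in S}(1-\alpha_b)\Bigr).
$$
\item[c)] If $B=\P^1$, then $\displaystyle\sum_{b\in S}(n+2-2\alpha_b)\geq 2n+2$.
\end{enumerate}
\end{thm}

For semi-stable families all $\alpha_b$ equal one, and a) and b) become (I) and $(*)$. For semi-stable curves c) is Beauville's bound $s\geq4$ \cite{Be}.

To state the finer inequality, put $k_b=\lfloor n+1-2\alpha_b\rfloor+1$ and
\begin{gather*}
w(\alpha)=\sum_{0\leq l\leq n+1-2\alpha}\Bigl(1-\frac{\alpha+l}{n+1}\Bigr),\\
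\Theta_m=\frac{m-1}2\cdot\chi+\sum_{b\in S-T}\ \sum_{l=0}^{k_b-1}\Bigl(1-\frac{\alpha_b+l}m\Bigr)_+ ,
\end{gather*}
where $l$ runs through integers and $m=1,\ldots,n+1$.

\begin{thm}\label{fine}
In \ref{ass} let $\nu\geq1$ and let $\sG\neq0$ be a subsheaf of $g_*\omega^\nu$.
\begin{enumerate}
\item[a)] $\mu(\sG)\leq\nu\cdot\max\{\Theta_1,\ldots,\Theta_{n+1}\}$.
\item[b)] If $(n+1)\chi+\sum_{b\in S-T}k_b\geq0$, for example if $q\geq1$, then
$$
\mu(\sG)\leq\nu\cdot\Bigl(\frac n2\cdot\chi+\sum_{b\in S-T}w(\alpha_b)\Bigr).
$$
\item[c)] Let $\alpha=\frac i2+\frac1h$, with integers $0\leq i\leq n$ and $h\geq2$. There is a family over $\P^1$ which satisfies the hypothesis of b), has $\alpha_b=\alpha$ for some $b\in S-T$, and gives equality in b) for some $\nu$ and $\sG$. If $i=0$ or $h=2$, one can take $T=\emptyset$.
\end{enumerate}
\end{thm}

\begin{addendum}\label{isolated}
Assume that $Y_b$ has isolated singularities, and that for some $k\leq k_b$ the $k$-th power of its local equation lies in the Jacobian ideal. Then $k_b$ can be replaced by $k$ in \ref{fine}, a). In particular, if $q\geq1$ and all critical points of $g$ are isolated and quasi-homogeneous, the subsheaves of $g_*\omega^\nu_{Y/B}$ have slope at most
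$$
\nu\cdot\Bigl(n(q-1)+\sum_{b\in S}\Bigl(1-\frac{\alpha_b}{n+1}\Bigr)\Bigr).
$$
\end{addendum}

\begin{remark}\label{values}
Write $\frac n2+1-\alpha_b=\frac{k_b}2+\epsilon$, so that $0\leq\epsilon<\frac12$. Then
$$
w(\alpha_b)=\frac{k_b}2+\frac{k_b}{n+1}\cdot\epsilon .
$$
Hence $w(\alpha)\leq\frac n2+1-\alpha$, with equality exactly if $2\alpha$ is an integer or $\alpha\leq\frac12$.

The hypothesis in \ref{fine}, b) cannot be dropped. The elliptic surface $y^2=x^3+t$ has two singular fibres, with exponents $\frac56$ and $\frac16$. For $T=\emptyset$ one finds $\deg g_*\omega=1=\Theta_1$, whereas $\Theta_2=\frac{11}{12}$.
\end{remark}

\section{Poles of iterated Kodaira-Spencer classes}

Choose a blowing up $\pi:Y'\to Y$, with centres in the fibres over $S-T$, such that $Y'$ is non-singular and all fibres of $g'=g\circ\pi$ have snc support. Let $\Omega^p_{\log}$ be the $p$-th wedge product of the locally free sheaf
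$$
\Omega^1_{Y'}(\log g'^{-1}(S))/g'^*\omega_B(S).
$$
Let $Y_\circ$ be the generic fibre of $g$. For an invertible sheaf $\sL$ on $Y$ consider the $\C(B)$-vector spaces
$$
H^{p,j}(\sL)=H^j(Y_\circ,\Omega^p_{Y_\circ}\otimes\sL).
$$
Fix $b\in B$ and a parameter $t$ of $R=\sO_{B,b}$. In this section we replace $Y$ and $Y'$ by their restrictions to ${\rm Spec}\,R$, and we write $P=\pi^*Y_b$ and $E=P_\red$. The sequence
\begin{equation}\label{generic}
0\to\Omega^{p-1}_{Y_\circ}\xrightarrow{\ dt\wedge\ }\Omega^p_Y|_{Y_\circ}\to\Omega^p_{Y_\circ}\to0
\end{equation}
defines $\C(B)$-linear connecting maps $\theta:H^{p,j}(\sL)\to H^{p-1,j+1}(\sL)$. Up to sign, $\theta$ is the contraction with the Kodaira-Spencer class of $\partial/\partial t$. Starting from $1\in H^{n,0}(\omega^{-1})$ one obtains the classes
$$
\xi_i=\theta^i(1)\in H^{n-i,i}(\omega^{-1}),\qquad i=0,\ldots,n.
$$
To measure their poles we define, for $a\in\Q$, the $R$-lattice
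$$
V_a=V_aH^{p,j}(\sL)={\rm Im}\bigl(H^j(Y',\Omega^p_{\log}(\lfloor aP\rfloor)\otimes\pi^*\sL)\to H^{p,j}(\sL)\bigr).
$$
These lattices increase with $a$, and
\begin{equation}\label{shift}
t\cdot V_{a+1}=V_a,\qquad \theta(V_a)\subset V_{a+1}.
\end{equation}
The inclusion holds since $t\cdot\theta$ is induced by the sequence of locally free sheaves
\begin{equation}\label{logseq}
0\to\Omega^{p-1}_{\log}\xrightarrow{\ \dlog t\wedge\ }\Omega^p_{Y'}(\log E)\to\Omega^p_{\log}\to0 .
\end{equation}
On forms of small degree $\theta$ creates no poles:

\begin{lemma}\label{regular}
Let $b\in S-T$, let $p\geq0$, and let $0\leq a<1$ with $p+a<\alpha_b$. If $u\in V_aH^{p,j}(\sL)$, then $u,\theta(u),\ldots,\theta^p(u)$ all lie in $V_0$.
\end{lemma}

\begin{proof}
For $p=0$ this is (\ref{pzero}), so let $p\geq1$. By \ref{exponent}, c) the zero set of $dt$ on $Y$ has codimension at least $2p+1\geq p+2$. Therefore the Koszul complex $(\Omega^\bullet_Y,dt\wedge)$ is exact in degrees $\leq p+1$. For the K\"ahler differentials $\Omega^r_{Y/B}=\Omega^r_Y/dt\wedge\Omega^{r-1}_Y$ this gives exact sequences
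\begin{equation}\label{kaehler}
0\to\Omega^{r-1}_{Y/B}\xrightarrow{\ dt\wedge\ }\Omega^r_Y\to\Omega^r_{Y/B}\to0,\qquad 1\leq r\leq p.
\end{equation}
It also shows that $\Omega^p_{Y/B}\cong\ker(\Omega^{p+1}_Y\to\Omega^{p+2}_Y)$ is reflexive.

Tensor (\ref{logseq}) with $\sO_{Y'}(\lfloor aP\rfloor)$. By \ref{exponent}, c) and by induction on $p$, the higher direct images of $\Omega^p_{\log}(\lfloor aP\rfloor)$ under $\pi$ vanish. Since $Y_b$ is reduced and $a<1$, the pullback map
$$
\Omega^p_{Y/B}\to\pi_*\Omega^p_{\log}(\lfloor aP\rfloor)
$$
is an isomorphism in codimension one. Its source is reflexive and its target is torsion free, so it is an isomorphism.

Hence $u$ extends to a class in $H^j(Y,\Omega^p_{Y/B}\otimes\sL)$. As (\ref{kaehler}) extends (\ref{generic}), the class $\theta^r(u)$ extends to $H^{j+r}(Y,\Omega^{p-r}_{Y/B}\otimes\sL)$. Pulling back to $Y'$ one finds $\theta^r(u)\in V_0$.
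\end{proof}

\begin{proposition}\label{poles}
One has $\xi_i\in V_{a_i(b)}$, where
$$
a_i(b)=\begin{cases}0&\mbox{for } b\notin S,\\ i&\mbox{for } b\in T,\\ \min\{k_b,\ (i+1-\alpha_b)_+\}&\mbox{for } b\in S-T.\end{cases}
$$
\end{proposition}

\begin{proof}
For $b\notin S$ the sequence (\ref{generic}) extends to $Y$. For $b\in T$ one has $\omega=\Omega^n_{\log}$, so $\xi_0\in V_0$ and (\ref{shift}) applies. Let $b\in S-T$. Write $\alpha=\alpha_b$ and $k=k_b$, and let $p$ be the integer with $p<\alpha\leq p+1$. Then $2p\leq n$, by \ref{exponent}, a). We show first that
\begin{equation}\label{first}
\xi_i\in V_{(i+1-\alpha)_+}.
\end{equation}
By (\ref{shift}) it suffices to consider $i\leq p$. Then $c=(i+1-\alpha)_+$ is smaller than one. For $a=1-c-\epsilon$, with $\epsilon>0$ small and rational, one has
$$
0\leq a<1,\qquad i+a<\alpha,\qquad \lfloor cP\rfloor+\lfloor aP\rfloor=P-E.
$$
Since $\omega_{Y'/B}=\Omega^n_{\log}(P-E)$, the wedge product is a perfect pairing
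$$
\Omega^{n-i}_{\log}(\lfloor cP\rfloor)\otimes\Omega^i_{\log}(\lfloor aP\rfloor)\to\omega_{Y'/B}.
$$
By Grothendieck duality over the discrete valuation ring $R$, the lattices $V_cH^{n-i,i}(\omega^{-1})$ and $V_aH^{i,n-i}(\omega)$ are dual to each other under the Serre pairing on $Y_\circ$. So we have to verify that $\langle\xi_i,u\rangle\in R$ for all $u$ in the second lattice.

Contraction is a derivation of the exterior algebra, and $\Omega^{n+1}_{Y_\circ}=0$. Hence $\theta$ is self-adjoint up to sign, and
$$
\langle\xi_i,u\rangle=\pm\langle1,\theta^i(u)\rangle=\pm{\rm Tr}(\theta^i(u)).
$$
By \ref{regular} the class $\theta^i(u)$ comes from $H^n(Y',\pi^*\omega_{Y/B})$. Its trace lies in $R$, since $\pi^*\omega_{Y/B}\subset\omega_{Y'/B}$. This proves (\ref{first}).

It remains to show that $\xi_i\in V_k$. Recall that $k>n+1-2\alpha$. For $i<n-p$ one has
$$
i+1-\alpha\leq n-p-\alpha\leq n+1-2\alpha<k,
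$$
and (\ref{first}) suffices. For $i=n-p$, (\ref{first}) gives
$$
t^k\xi_{n-p}\in V_{a}H^{p,n-p}(\omega^{-1})\quad\mbox{with}\quad a=(n-p+1-\alpha-k)_+<\alpha-p\leq1.
$$
By \ref{regular} the classes $t^k\xi_i$ lie in $V_0$ for all $i\geq n-p$.
\end{proof}

\begin{remark}\label{BS}
Under the assumptions of \ref{isolated} the Koszul complex is exact in degrees $\leq n$. So (\ref{kaehler}) is exact for all $r\leq n$, and $\Omega^n_{Y/B}=J\cdot\omega_{Y/B}$ for the Jacobian ideal $J$. If $t^k\in J$, then $t^k\xi_0$ is a section of $\Omega^n_{Y/B}\otimes\omega^{-1}$. The last step in the proof of \ref{regular} gives $t^k\xi_i\in V_0$ for all $i$. Hence \ref{poles} holds with $k$ in place of $k_b$.
\end{remark}

\section{The proof of theorems \ref{bounds} and \ref{fine}}

We return to the global situation and begin with \ref{fine}, a). Replacing $\sG$ by its maximal destabilizing subsheaf, we may assume it to be semistable. For a divisor $A$ on $B$ of degree $\lfloor r\cdot\mu(\sG)\rfloor-2q$, the sheaf $S^r(\sG)(-A)$ is semistable of slope at least $2q$, hence globally generated. The multiplication map $S^r(\sG)\to g_*\omega^{r\nu}$ is not zero. Therefore
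\begin{equation}\label{section}
H^0(Y,\omega^{r\nu}\otimes g^*\sO_B(-A))\neq0.
\end{equation}
Letting $r$ grow, one reduces \ref{fine}, a) to:

\begin{claim}\label{line}
If $\omega^\nu\otimes g^*\sO_B(-A)$ has a section $\sigma\neq0$, then for some $m\in\{1,\ldots,n+1\}$
$$
\frac{\deg A}\nu\leq\frac1m\sum_{i=0}^{m-1}\Bigl(i(2q-2)+\sum_{b\in S}a_i(b)\Bigr)=\Theta_m .
$$
\end{claim}

\begin{proof}
For $b\in S-T$ one has
$$
a_i(b)=\sum_{l=0}^{k_b-1}\min\{1,(i+1-\alpha_b-l)_+\}.
$$
Moreover $\sum_{i=0}^{m-1}\min\{1,(i+1-\lambda)_+\}=(m-\lambda)_+$ for $\lambda\geq0$. This gives the equality on the right.

Take a component of the covering of $Y'$ defined by a $\nu$-th root of $\sigma$, and apply Stein factorization and semi-stable reduction. One obtains a finite covering $\gamma:C\to B$, a semi-stable family $f:X\to C$ and a generically finite morphism $\psi:X\to Y'$ with $g'\circ\psi=\gamma\circ f$. We choose $\gamma$ such that $A'=\frac1\nu\gamma^*A$ and all the $a_i(b)\gamma^*(b)$ are integral divisors. The pullback of $\sigma$ is then the $\nu$-th power of a section $\eta$ of $\psi^*\pi^*\omega\otimes f^*\sO_C(-A')$.

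Let $\Sigma\subset C$ be a finite set containing $\gamma^{-1}(S)$ and the critical values of $f$. Pullback of logarithmic forms and multiplication with $\eta$ define
\begin{equation}\label{compare}
\psi^*(\Omega^p_{\log}\otimes\pi^*\omega^{-1})\otimes f^*\sO_C(A')\to\Omega^p_{X/C}(\log f^*\Sigma).
\end{equation}
The element $\xi_i\otimes dt^i$ does not depend on $t$. By (\ref{compare}) it defines a rational homomorphism
$$
\rho_i:\sO_C(A'-i\gamma^*K_B)\dashrightarrow\sE_i
$$
to the sheaf $\sE_i$ of \ref{pos}. Since $\psi^*\lfloor a\cdot\pi^*Y_b\rfloor\leq a\cdot f^*\gamma^*(b)$, proposition \ref{poles} bounds the poles of $\rho_i$ by $\sum_b a_i(b)\gamma^*(b)$.

Over the generic point of $C$, pullback and multiplication with $\eta$ map (\ref{generic}), tensored with $\omega^{-1}$, to the corresponding sequence for $f$. So the Kodaira-Spencer map of $f$ generically sends the image of $\rho_i$ onto the image of $\rho_{i+1}$. Clearly $\rho_0\neq0$. Hence for some $m$ the non-zero maps are $\rho_0,\ldots,\rho_{m-1}$, and \ref{pos}, a) applies to the direct sum of the line subbundles $\sL_i\subset\sE_i$ which they span. Thus
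$$
0\geq\sum_{i=0}^{m-1}\deg\sL_i\geq\deg\gamma\cdot\sum_{i=0}^{m-1}\Bigl(\frac{\deg A}\nu-i(2q-2)-\sum_{b\in S}a_i(b)\Bigr),
$$
as claimed.
\end{proof}

Using \ref{BS} the same argument proves \ref{isolated}, since $\Theta_m$ is non-decreasing in $m$ for $\chi\geq0$.

\begin{proof}[Proof of \ref{fine}, b)]
The bound in b) is $\nu\cdot\Theta_{n+1}$, so we have to show $\Theta_m\leq\Theta_{n+1}$ for $m\leq n$. The function
$$
\delta(\lambda)=\Bigl(1-\frac\lambda{n+1}\Bigr)-\Bigl(1-\frac\lambda m\Bigr)_+
$$
is concave. Write $\alpha_b=p+\beta$, with $p$ an integer and $0<\beta\leq1$. The sequence $\delta(\beta),\delta(\beta+1),\ldots,\delta(\beta+n)$ has the mean value
$$
M=\frac{n+1-m}{2(n+1)}.
$$
If $\beta\leq\frac12$, the numbers $\delta(\alpha_b+l)$, for $0\leq l<k_b$, are obtained by removing $p$ terms at both ends. This does not lower the mean value of a concave sequence. If $\beta>\frac12$, one first removes the last term $\frac{1-\beta}{n+1}$, which is smaller than $M$, and then $p$ terms at both ends. In each case $\sum_l\delta(\alpha_b+l)\geq k_bM$, and
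$$
\Theta_{n+1}-\Theta_m\geq M\cdot\Bigl((n+1)\chi+\sum_{b\in S-T}k_b\Bigr).
$$
By hypothesis this is non-negative.
\end{proof}

Part c) of \ref{fine} is shown in the next section. To deduce \ref{bounds} consider, for $0\leq x\leq n$,
$$
e(x)=x\chi+\sum_{b\in S-T}\min\{n+2-2\alpha_b,\ (x+1-\alpha_b)_+\}.
$$
Since $k_b\leq n+2-2\alpha_b$, the number $\Theta_m$ is at most the mean value of $e(0),\ldots,e(m-1)$. The function $e$ is convex on $[0,\frac n2]$ and satisfies $e(x)+e(n-x)=2e(\frac n2)$. Pairing each index $i>\frac n2$ with $n-i$, one finds $\Theta_m\leq\max\{e(0),e(\frac n2)\}$. So \ref{fine}, a) implies
\begin{equation}\label{linear}
\frac{\mu(\sG)}\nu\leq\max\Bigl\{\sum_{b\in S-T}(1-\alpha_b)_+,\ \ \frac n2(2q-2+s)+\sum_{b\in S-T}(1-\alpha_b)\Bigr\}.
\end{equation}

\begin{proof}[Proof of \ref{bounds}, a) and b)]
For a) let $T$ be the set of points with $\alpha_b<1$. After blowing up we may assume that the fibres over $T$ have snc support. Let $f:X\to C$ be a semi-stable reduction of $g$, with induced maps $\psi:X\to Y$ and $\gamma:C\to B$. By \ref{pos}, b) and by the argument for (\ref{section}), $K_{X/C}-f^*A$ is $\Q$-linearly equivalent to an effective divisor, for some $\Q$-divisor $A$ of positive degree. One has $\psi_*f^*A=g^*\gamma_*A$, and the logarithmic ramification formula gives
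$$
\psi_*K_{X/C}\sim\deg\gamma\cdot\bigl(K_{Y/B}+(g^*S)_\red-g^*S\bigr).
$$
Hence some $g_*\omega^\nu$ contains an invertible sheaf of positive degree. The first entry of the maximum in (\ref{linear}) is zero, so the second one is positive. This is a).

For b) apply (\ref{linear}) to the original family, with $T=\emptyset$. By a) the second entry is larger than the first one.
\end{proof}

\begin{proof}[Proof of \ref{bounds}, c)]
Let $F$ be a general fibre. We claim that $K_Y+F$ is pseudo-effective. Otherwise apply \cite{BCHM}, 1.3.3, to the klt pair given by $Y$ and one half of the sum of two smooth fibres. It yields a birational contraction $Y\dashrightarrow Z$ and a Mori fibre space $\varphi:Z\to Z_0$, for which $-(K_Z+F_Z)$ is relatively ample. Here $F_Z$ is the strict transform of $F$.

By adjunction, and since $\kappa(F)\geq0$, a multiple of $K_Z+F_Z$ is effective on the normalization of $F_Z$. So $\varphi|_{F_Z}$ is generically finite. The general fibre $\ell$ of $\varphi$ is therefore a curve, with $0<F_Z\cdot\ell<-K_Z\cdot\ell=2$. Then $F_Z\cdot\ell=1$, and $(\varphi,g)$ is a birational map to $Z_0\times\P^1$. This contradicts the non-isotriviality.

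Since the general fibre has a good minimal model, $Y$ has one over $B$ (\cite{HX}, 2.12). On this model $K+F$ is the pullback of a $\Q$-divisor $L$ on the relative canonical model. $L$ is relatively ample and pseudo-effective, so it becomes big after adding any positive multiple of a fibre. Hence for all rational $\epsilon>0$ some multiple of
$$
K_Y+(1+\epsilon)F\sim_\Q K_{Y/B}-(1-\epsilon)F
$$
is effective. Now b) gives $1\leq\frac n2(s-2)+\sum_b(1-\alpha_b)$, which is c).
\end{proof}

\section{Families reaching the bound}

It remains to prove \ref{fine}, c). The base is $\P^1$ from now on, and $F$ denotes the class of a fibre. The base loci of our pencils will be resolved as follows.

\begin{lemma}\label{separate}
Let $\phi$ be a rational function on a projective manifold $W$, with zero divisor $Z$ and polar divisor $P$. Assume that near $Z\cap P$ the divisor $Z$ is reduced and $Z+P$ has snc support. Then there is a sequence $\rho:W'\to W$ of blowing ups with smooth centres over $Z\cap P$, which turns $\phi$ into a morphism, such that:
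\begin{enumerate}
\item[a)] The fibre $Z'$ over $0$ is the strict transform of $Z$, and $K_{W'}+Z'=\rho^*(K_W+Z)$.
\item[b)] $\rho^*(P_\red)$ is reduced.
\item[c)] Let $\Delta\geq(Z+P)_\red$ be an snc divisor on an open set $U\subset W$. Then $\rho^{-1}(\Delta)$ is snc. At the points above $Z\cap P\cap U$, the fibres of $\phi$ over $\C^*$ are smooth and transversal to the strata of $\rho^{-1}(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Blow up the intersection of a component $Z_1$ of the zero divisor with a component of the polar divisor, say of multiplicity $e$. The exceptional divisor is a pole of order $e-1\geq0$. The manifold $Z_1$ is unchanged, and the restriction of the polar divisor to $Z_1$ becomes smaller. After finitely many steps $Z_1$ is disjoint from the polar divisor, and one continues with the next component.

Each centre is a stratum lying on exactly two components of the preimage of $\Delta$. One is a strict transform of a component of $Z$, and the other one lies over $P$. This gives a), b) and the first part of c). Near a point of $Z\cap P\cap U$ there is a vector field $\vartheta$, logarithmic along $\Delta$, with $\vartheta(\phi)=\phi$. Logarithmic vector fields lift to the blowing up of a stratum, and the rest of c) follows.
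\end{proof}

\begin{example}[The case $i=0$]\label{dwork}
Let $h\geq1$ and $d=h(n+2)$. Applying \ref{separate} to
$$
\phi=\frac{x_0^d+\cdots+x_{n+1}^d}{(x_0\cdots x_{n+1})^h}\quad\mbox{on } \P^{n+1}
$$
one obtains $g:Y\to\P^1$. The critical points over $\A^1$ lie in the torus. There $\phi$ is the pullback, under an isogeny, of the function $\sum u_l$ on the torus $\prod u_l=1$. The critical points of the latter are $u_0=\cdots=u_{n+1}=\zeta$ with $\zeta^{n+2}=1$, and they are non-degenerate. So $n+2$ fibres have $\alpha_b=\frac{n+1}2$. The fibre $Y_\infty$ has snc support and largest multiplicity $h$, hence $\alpha_\infty=\frac1h$.

For $T=\emptyset$ one has $\sum k_b\geq2n+2$, and the bound in \ref{fine}, b) is $\nu$ times
$$
-n+\frac{n+2}2+\Bigl(\frac n2+1-\frac1h\Bigr)=2-\frac1h .
$$
By \ref{separate}, a), $h(K_Y+F)\sim(h-1)\rho^*P\geq(h-1)Y_\infty$. So $g_*\omega^h_{Y/B}$ contains $\sO(2h-1)$, and equality holds.

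For $h\geq2$ the smooth fibres are canonically polarized. For $h=1$ this is the Dwork pencil, which also gives equality in \ref{bounds}, b) and c).
\end{example}

The other examples use a variant of Givental's mirror of a complete intersection of quadrics \cite{Gi}.

\begin{lemma}\label{mirror}
For $1\leq i\leq d$ there are a connected projective manifold $X'$ of dimension $d$ and a morphism $f:X'\to\P^1$, such that:
\begin{enumerate}
\item[a)] $f$ has exactly $i$ critical values in $\C^*$, and the critical points over them are non-degenerate.
\item[b)] $0$ is a critical value. At each critical point over $0$ one has $f=M_1^2+\cdots+M_i^2$, for non-constant square free monomials $M_l$ in disjoint sets of local coordinates.
\item[c)] $f^*(\infty)$ has snc support and largest multiplicity two.
\item[d)] The linear systems $|K_{X'}+f^*(\infty)_\red|$ and $|2K_{X'}+F|$ are not empty.
\end{enumerate}
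\end{lemma}

\begin{proof}
Let $c=d+1-i$ and $W=\P^i\times(\P^1)^c$. Let $z_1,\ldots,z_i$ be affine coordinates on $\P^i$, and let $H\subset W$ be the preimage of the hyperplane at infinity. On the $j$-th factor $\P^1$ put $u_j=\frac12(x_j+x_j^{-1})$. This function has simple zeros and poles, and it is \'etale outside of $x_j=\pm1$. Apply \ref{separate} to
$$
\phi=\frac{z_1\cdots z_i}{u_1\cdots u_c}
$$
and let $X\subset W'$ be the fibre over $1$. Outside of the exceptional locus $X$ is the graph of a function, as one sees by solving for $z_1$. So $X$ is smooth and irreducible by \ref{separate}, c). By b) and c) of that lemma $\rho^*(P_\red)|_X$ is a reduced snc divisor. The same then holds for $H_X=\rho^*H|_X$. Since $K_W+Z\sim-H$, one has $K_X\sim-H_X$.

Put $f=z_1^2+\cdots+z_i^2$. We determine its critical points on $X-H_X$. The vector fields
$$
z_l\partial_{z_l}-z_1\partial_{z_1}\qquad\mbox{and, where } x_j\neq\pm1,\qquad z_1\partial_{z_1}+u_j\partial_{u_j}
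$$
are logarithmic along $Z+P$ and annihilate $\phi$. So they induce vector fields on $X$. They send $f$ to $2(z_l^2-z_1^2)$ and to $2z_1^2$. Hence at a critical point either all $z_l$ vanish, or all $x_j$ are $\pm1$ and $z_1^2=\cdots=z_i^2=\zeta$, with $\zeta^i=1$.

In the second case choose coordinates $v_j$ with $u_j^2=\exp(v_j^2)$, and write $z_l^2=\zeta\exp(y_l+\frac1i\sum v_j^2)$. Then $X$ is given by $\sum y_l=0$, and
$$
f=\zeta\cdot\exp\Bigl(\frac1i\sum_j v_j^2\Bigr)\cdot\sum_l\exp(y_l)
$$
has a non-degenerate critical point with value $i\zeta$.

The first case occurs, since $X\to\P^i$ is surjective. The divisor $P$ is reduced outside of $H$, and $\rho^*Z|_X=\rho^*P|_X$. So $z_1\cdots z_i$ defines a reduced snc divisor on $X-H_X$, and $f$ has the form stated in b).

Let $Q\subset W$ be the closure of the zero set of $f$. A Fermat quadric is transversal to all coordinate strata, so $Z+P+Q$ has snc support near $H$, and there $Q$ contains none of the centres. By \ref{separate}, c) the zero divisor of $f$ on $X$ is smooth near $H_X$ and transversal to its strata. The polar divisor is $2H_X$. A second application of \ref{separate} gives $\rho':X'\to X$ and a morphism $f:X'\to\P^1$, without new critical points over $\A^1$. This proves a), b) and c).

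The divisor $\rho'^*H_X$ is reduced. So the pullback of a $d$-form with divisor $-H_X$ has simple poles along the strict transform of $H_X$, and no other poles. Finally $K_{X'}+F\sim\rho'^*H_X$ and $2\rho'^*H_X\geq f^*(\infty)$. This gives d).
\end{proof}

\begin{example}[Half-integers]\label{half}
Take $d=n+1$ and $2\leq i\leq n+1$ in \ref{mirror}, and put $g=f$ and $T=\emptyset$. By \ref{exponent}, b) one has $\alpha_0=\frac i2$ and $\alpha_\infty=\frac12$, and $i$ further fibres have exponent $\frac{n+1}2$. All fibres over $\A^1$ are reduced. So the Stein factorization is unramified over $\A^1$, and the fibres are connected. Here $\sum k_b=2n+3$, and the bound in \ref{fine}, b) is $\nu$ times
$$
-n+\frac{n+2-i}2+\frac{n+1}2+\frac i2=\frac32 .
$$
By \ref{mirror}, d) the sheaf $g_*\omega^2_{Y/B}$ contains $\sO(3)$. Together with \ref{dwork} this settles \ref{fine}, c) for $h=2$.
\end{example}

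\begin{example}[The general case]\label{general}
Let $1\leq i\leq n$ and $h\geq2$. Take $d=n$ in \ref{mirror}, and let $Y^0\subset X'\times\P^1\times\A^1$ be the closure of the graph of
$$
t=f+y^h .
$$
The general fibre of $t:Y^0\to\A^1$ is an irreducible cyclic covering of $X'$, since $t-f$ has simple zeros. Near the boundary $f=y=\infty$ one can use $y'=y^{-1}(1-ty^{-h})^{-1/h}$ as a coordinate in place of $y^{-1}$. The equation becomes $f^{-1}=-y'^h$, which does not involve $t$. So a functorial resolution of $Y^0$ is smooth over $\A^1$ along the boundary. Compactify it to $g:Y\to\P^1$, with $Y_\infty$ of snc support, and put $T=\{\infty\}$.

By \ref{exponent}, b) the singular fibres over $\A^1$ are $i$ fibres with $\alpha_b=\frac n2+\frac1h$ and $k_b=1$, and the fibre over $0$, with $\alpha_0=\frac i2+\frac1h$ and $k_0=n+1-i$. Since $\chi=-1$, the hypothesis of \ref{fine}, b) holds. The $n+1$ numbers $\alpha_b+l$ have the mean value $\frac n2+\frac1h$. So the bound is $\nu$ times
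$$
-\frac n2+(n+1)-\Bigl(\frac n2+\frac1h\Bigr)=1-\frac1h .
$$

Let $\Omega'\neq0$ be an $n$-form on $X'$ with logarithmic poles along $f^{-1}(\infty)$, as in \ref{mirror}, d), and put $\Omega=\Omega'\wedge dy$. We claim that on $Y$
\begin{equation}\label{effective}
{\rm div}(\Omega)+(Y_\infty)_\red+\frac1hY_\infty\geq0 .
\end{equation}
Since $\omega\cong\sO_Y(K_Y+(Y_\infty)_\red+Y_\infty)$, this implies $\sO(h-1)\subset g_*\omega^h$, and hence equality in \ref{fine}, b).

Let $v$ be the valuation of a prime divisor on $Y$, and let $o=1+v(\Omega)$. For (\ref{effective}) we need $o\geq v(t)/h$ if $v(t)<0$, and $o>0$ otherwise.

If $v(f)\geq0$, then $\Omega'$ is regular at the centre of $v$ on $X'$. Either $v(y)\geq0$ and $\Omega$ is regular, or $v(t)=h\cdot v(y)<0$ and $o\geq v(y)$.

If $v(f)<0$, then near the centre of $v$ one can write $\Omega'=\beta\wedge\dlog f$, with a logarithmic form $\beta$. Hence
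$$
\Omega=y\cdot\beta\wedge\dlog f\wedge\dlog y=\frac{yt}f\cdot\beta\wedge\dlog t\wedge\dlog y .
$$
If $h\cdot v(y)\geq v(t)$, then $v(t)\leq v(f)<0$, and the first expression gives $o\geq v(y)\geq v(t)/h$. Otherwise $v(f)=h\cdot v(y)<v(t)$, and the second one gives
$$
o\geq v(t)-(h-1)v(y)>v(t)/h.
$$
This proves (\ref{effective}) and completes the proof of \ref{fine}, c).
\end{example}

\begin{thebibliography}{XXXXX}
\bibitem{Be} Beauville, A.: Le nombre minimum de fibres singuli\`eres d'une courbe stable sur $\P^1$. Ast\'erisque {\bf 86} (1981) 97--108.
\bibitem{BV} Bedulev, E.; Viehweg, E.: On the Shafarevich conjecture for surfaces of general type over function fields. Invent. math. {\bf 139} (2000) 603--615.
\bibitem{BCHM} Birkar, C.; Cascini, P.; Hacon, C.; McKernan, J.: Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. {\bf 23} (2010) 405--468.
\bibitem{CM} Chen, Q.; Musta\c{t}\u{a}, M.: A birational description of the minimal exponent. arXiv:2502.07233.
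\bibitem{Gi} Givental, A.: Equivariant Gromov-Witten invariants. Int. Math. Res. Notices (1996) 613--663.
\bibitem{GGK} Green, M.; Griffiths, P.; Kerr, M.: Some enumerative global properties of variations of Hodge structures. Moscow Math. J. {\bf 9} (2009) 469--530.
\bibitem{HX} Hacon, C.; Xu, C.: Existence of log canonical closures. Invent. math. {\bf 192} (2013) 161--195.
\bibitem{HLZ} Hu, T.; L\"u, X.; Zuo, K.: Maximal destabilization of direct image sheaves, Arakelov equality and Kobayashi geodesics. arXiv:2611.39609.
\bibitem{JKSY} Jung, S.-J.; Kim, I.-K.; Saito, M.; Yoon, Y.: Brian\c{c}on-Skoda exponents and the maximal root of reduced Bernstein-Sato polynomials. Selecta Math. {\bf 28} (2022).
\bibitem{Ka} Kawamata, Y.: Minimal models and the Kodaira dimension of algebraic fiber spaces. J. Reine Angew. Math. {\bf 363} (1985) 1--46.
\bibitem{Ko} Koll\'ar, J.: Singularities of pairs. Proc. Sympos. Pure Math. {\bf 62}, Part 1 (1997) 221--287.
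\bibitem{KT} Kov\'acs, S.; Taji, B.: Arakelov inequalities in higher dimensions. arXiv:2205.00761.
\bibitem{LYZ} Lu, X.; Yang, J.; Zuo, K.: Strict Arakelov inequality for a family of varieties of general type. arXiv:2104.08756.
\bibitem{MVZ} M\"oller, M.; Viehweg, E.; Zuo, K.: Special families of curves, of abelian varieties, and of certain minimal manifolds over curves. In: Global Aspects of Complex Geometry, Springer (2006) 417--450.
\bibitem{Pf} Pfammatter, C.: Arakelov inequalities over higher-dimensional bases and the Kodaira-Spencer map. arXiv:2612.23865.
\bibitem{Sa1} Saito, M.: On $b$-function, spectrum and rational singularity. Math. Ann. {\bf 295} (1993) 51--74.
\bibitem{Sa2} Saito, M.: On microlocal $b$-function. Bull. Soc. Math. France {\bf 122} (1994) 163--184.
\bibitem{Sh} Shentu, J.: Arakelov inequality for families of pairs. arXiv:2605.24323.
\bibitem{Si} Simpson, C.: Harmonic bundles on noncompact curves. J. Amer. Math. Soc. {\bf 3} (1990) 713--770.
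\bibitem{St} Steenbrink, J.: Limits of Hodge structures. Invent. math. {\bf 31} (1976) 229--257.
\bibitem{V} Viehweg, E.: Arakelov (in)equalities. arXiv:0812.3350.
\bibitem{VZ1} Viehweg, E.; Zuo, K.: On the isotriviality of families of projective manifolds over curves. J. Alg. Geom. {\bf 10} (2001) 781--799.
\bibitem{VZ2} Viehweg, E.; Zuo, K.: Numerical bounds for semi-stable families of curves or of certain higher dimensional manifolds. J. Alg. Geom. {\bf 15} (2006) 771--791.
\end{thebibliography}
\end{document}
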